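\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\ket#1{|#1\rangle}
\def\tr{\operatorname{tr}}
\let\ve\varepsilon

\title{The Exact Noise Threshold for Universal Quantum Computation with Ising Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braiding and fusion of Ising anyons become universal for quantum computation
when two ancillary states, $a_4$ and $a_8$, are supplied. We show that noisy
ancillas suffice as soon as their errors satisfy $\ve_4<\sin^2(\pi/8)$ and
$\ve_8<1/2$, and that both bounds are optimal. The best earlier bound on
$\ve_8$ was $0.4005$. The main step is a protocol which distills $a_4$ up to
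the stabilizer boundary without any entangling gate. We also show that pure
ancillas of any size give universality unless they are all stabilizer states
or all Gaussian.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Ising Anyons}
A system of $2n$ Ising anyons has the state space $\F_n=(\C^2)^{\otimes n}$,
whose tensor factors are called \textit{modes}. The anyons are represented by
the Majorana operators
\begin{equation}
c_{2j-1}=Z_1\cdots Z_{j-1}X_j,\qquad c_{2j}=Z_1\cdots Z_{j-1}Y_j,
\label{JW}
\end{equation}
where $X_j$, $Y_j$, $Z_j$ are the Pauli matrices on mode $j$. For $p\ne q$ put
$F_{pq}=-ic_pc_q$, so that
\begin{equation}
F_{2j-1,2j}=Z_j,\qquad F_{2j,2j+1}=X_jX_{j+1},\qquad
F_{2j-1,2j+2}=-Y_jY_{j+1}.
\label{bilinears}
\end{equation}
By a \textit{state} we always mean a density matrix supported in one
eigenspace of the parity $Z_1\cdots Z_n$, and we call it even or odd
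accordingly. This restriction is the superselection rule of the anyons.
Unit vectors are identified with their projectors.

The \textit{topological operations} \cite{Bravyi} are the creation of a new
mode in the state $\ket0$, the braids $B_{pq}=\exp(-\frac\pi4c_pc_q)$, and
the measurements of the $F_{pq}$. Acting by conjugation, the braids generate
all signed permutations of the $c_p$ with determinant 1. A measured pair of
anyons may be removed, since each eigenspace of $F_{pq}$ is an irreducible
module over the algebra generated by the other $c_r$, and hence a copy of
$\F_{n-1}$. We call the resulting linear maps $\F_n\to\F_{n-1}$
\textit{contractions}.

A \textit{protocol} applies finitely many of these operations to independent
ancillary states. Its choices may depend on coin tosses and earlier outcomes,
and at the end it accepts or rejects. We require that it accept with positive
probability, and that all accepted records leave the same number of anyons
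with the same parity. Its \textit{output} is the state conditioned on
acceptance. For example, creating a mode, applying $B_{1,2n+1}^2$ and removing
the new mode sends $\rho$ to $c_1\rho c_1$, which has the opposite parity.

An even state of four anyons is a \textit{qubit}, with basis
$\ket{\bar0}=\ket{00}$, $\ket{\bar1}=\ket{11}$ and Pauli operators $F_{23}$,
$F_{31}$, $F_{12}$. The expectations of these form its Bloch vector $(x,y,z)$,
on which the braids act by the 24 rotations of the octahedron. The two
ancillas of interest are
$$
a_4=\frac{\ket{00}+e^{i\pi/4}\ket{11}}{\sqrt2},\qquad
a_8=\frac{\ket{0000}+\ket{1111}}{\sqrt2}.
$$
The \textit{error} of an even state $\rho_k$ of $k=4$ or $8$ anyons is
$\ve_k=1-\langle a_k|\rho_k|a_k\rangle$. With $I_+$ the projector onto the
even subspace, the \textit{depolarized} ancillas are
$$
\rho_4(\ve)=(1-\ve)a_4+\ve(I_+-a_4),\qquad
\rho_8(\ve)=(1-\ve)a_8+\tfrac\ve7(I_+-a_8).
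$$

\subsection{Stabilizer and Gaussian States}\label{sec:free}
For $S\subset\{1,\dots,2n\}$ let $\gamma_S$ be the product $\prod_{p\in S}c_p$,
multiplied by a power of $i$ to make it Hermitian. Up to sign these are the
Pauli operators on $\F_n$. A pure state $\psi$ is a \textit{stabilizer state}
if $\langle\psi|\gamma_S|\psi\rangle\in\{0,\pm1\}$ for all $S$. It is
\textit{Gaussian} if it is obtained from a basis vector $\ket{m_1\dots m_n}$ by
unitaries $\exp(\theta c_pc_q)$ with $\theta$ real. An equivalent condition
\cite{Lagrangian,deMelo} is
\begin{equation}
\sum_{p=1}^{2n}c_p\psi\otimes c_p\psi=0.\label{Lambda}
\end{equation}
Every pure state on at most three modes is Gaussian
\cite[Proposition 1]{deMelo}. Thus $a_4$ is Gaussian but is not a stabilizer
state, while for $a_8$ the reverse holds.

Convex combinations of these two kinds of states are called
\textit{stabilizer mixtures} and \textit{convex-Gaussian} states. Both classes
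are closed and are preserved by protocols. If a finite set of ancillas lies in
one of the two classes, then protocols using it can be simulated classically in
polynomial time: one samples a pure component of each ancilla and applies the
Gottesman--Knill theorem \cite{Gottesman} or the simulation of fermionic linear
optics \cite{TD,deMelo}.

\subsection{Motivation}
Call a set of ancillas \textit{universal} if every circuit of $L$ Clifford and
$\pi/8$ gates can be simulated, with bounded error, using $O(L\log^3L)$
ancillas from the set and topological operations. Bravyi \cite{Bravyi} proved
that a pair $\{\rho_4,\rho_8\}$ of even states is universal whenever
\begin{equation}
\ve_4<0.14\quad\hbox{and}\quad\ve_8<0.38.\label{BravyiBound}
\end{equation}
His scheme first purifies $a_8$, which supplies an entangling Clifford gate,
and then uses that gate to distill $a_4$ as in \cite{BK}.

De Melo, \'Cwikli\'nski and Terhal \cite{deMelo} asked how much noise these
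ancillas can bear. Oszmaniec, Gutt and Ku\'s \cite{OGK} determined the
convex-Gaussian states on four modes, which rules out $\ve_8\ge1/2$, and raised
the possibility of much more tolerant protocols, using either fermionic linear
optics or topological operations. For fermionic linear optics, Luo and Bakalov
\cite{LB} recently reached the bound $1/2$. Their protocol needs perfect beam
splitters and filters, which are not topological operations. With braiding and
fusion the best bound is $\ve_8\le0.4005$, due to \'Cwikli\'nski, Fojcik and
Studzi\'nski \cite{CFS}. Once $a_8$ has been purified, the work of Reichardt
\cite{Reichardt05} allows any $\ve_4<\sin^2(\pi/8)\approx0.146$. So universality
has remained undecided for $0.4005<\ve_8<1/2$. In this range the known
distillation of $a_8$ needs gates supplied by a pure $a_4$, while the known
distillations of $a_4$ need a pure $a_8$.

We will close this gap by showing that $a_4$ can be distilled from itself by
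topological operations, at the optimal noise rate. The order of Bravyi's scheme
can then be reversed, and the exact threshold follows
(Theorem~\ref{thm:threshold}). By contracting to the two smallest nontrivial
cases, we will also determine which pure ancillas, on any number of anyons, are
universal (Theorem~\ref{thm:pure}).

\section{A Distillation Protocol without Entangling Gates}

We begin with a notation for what can be distilled.

\begin{defn}
For a set $\A$ of states, let $\D(\A)$ be the set of limits of outputs of
protocols whose ancillas belong to $\A$.
\end{defn}

The unnormalized output of a fixed protocol is multilinear in its ancillas, and
its trace is nonzero. By continuity, a protocol whose ancillas belong to
$\D(\A)$ therefore has its output in $\D(\A)$. We use this without further
comment. Our protocols are built from the following fermionic form of gate
teleportation (compare \cite{Lagrangian}).

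\begin{lemma}\label{lem:inject}
Let $\rho$ be a state on $n\ge2$ modes, let $p\ne q$, and put
$\Pi_j=\frac12(1+(-1)^jF_{pq})$ for $j=0,1$. Using one qubit in the state
$\sigma$, topological operations realize the unnormalized map
$$
\rho\longmapsto\frac12\sum_{j,k}\sigma_{jk}\,\Pi_j\rho\,\Pi_k .
$$
\end{lemma}

\begin{proof}
By braiding before and after, we may assume $(p,q)=(2n-1,2n)$. Place the qubit
on modes $n+1$ and $n+2$, measure $F_{2n,2n+1}$ and $F_{2n-1,2n+2}$, and accept
if both outcomes are $+1$. By \eqref{bilinears} this projects modes $n$ and
$n+1$ onto $\Phi=(\ket{00}+\ket{11})/\sqrt2$, so
$$
\Bigl(\sum_j\psi_j\otimes\ket j\Bigr)\otimes\sum_k\alpha_k\ket{kk}
\longmapsto\frac1{\sqrt2}\sum_j\alpha_j\,\psi_j\otimes\Phi\otimes\ket j .
$$
Since $Z_nZ_{n+1}\Phi=\Phi$, the unmeasured anyons act on the other modes by
the formulas \eqref{JW}. Removing the measured anyons just deletes the factor
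$\Phi$. Thus the vector $\psi=\sum_j\psi_j\otimes\ket j$ is sent to
$(\alpha_0\Pi_0+\alpha_1\Pi_1)\psi/\sqrt2$. The general case follows by
linearity.
\end{proof}

We call this operation \textit{injecting $\sigma$ at $(p,q)$}. For
$0\le t\le1/\sqrt2$ let $\sigma_t$ be the qubit with Bloch vector $(t,0,t)$.

\begin{defn}\label{def:bridge}
The bridge protocol creates three modes in the state $\ket{000}$, injects five
copies of $\sigma_t$ at
$$
(2,3),\quad(4,5),\quad(3,4),\quad(2,3),\quad(4,5)
$$
in this order, measures $F_{34}$, accepts the outcome $+1$, and removes anyons
$3$ and $4$.
\end{defn}

\begin{lemma}\label{lem:bridge}
The output of the bridge protocol is $\sigma_{t'}$, where
\begin{equation}
t'=\frac{2t^2(1+t+t^3)}{1+4t^3+2t^4}
=t+\frac{t(2t-1)(1-2t^2)}{1+4t^3+2t^4}.
\label{recurrence}
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the Hadamard matrix, and write $[j]=H\ket j$ with $j\in\mathbb F_2$.
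We drop nonzero constant factors which do not depend on the injected states.
The initial vector is $\sum_{i,j,k}[i][j][k]$. By \eqref{bilinears}, injecting
a vector $\alpha$ at $(2,3)$ multiplies $[i][j][k]$ by $\alpha_{i+j}$, and
injecting it at $(4,5)$ multiplies $[i][j][k]$ by $\alpha_{j+k}$. Injecting
$H\alpha$ at $(3,4)$ applies $\alpha_0+\alpha_1Z_2$, which sends the middle
factor $[j]$ to $\sum_{j'}\alpha_{j+j'}[j']$. The final contraction sums over
the middle index. So if the injected vectors are $\alpha^1$, $\alpha^2$,
$H\alpha^3$, $\alpha^4$, $\alpha^5$, the output is
$\sum_{i,k}\phi_{i+k}[i][k]$, where
\begin{equation}
\phi_l=\sum_{j,j'}\alpha^1_j\,\alpha^2_{j+l}\,\alpha^3_{j+j'}\,
\alpha^4_{j'}\,\alpha^5_{j'+l}.
\label{wheatstone}
\end{equation}
In the basis $\ket{\bar0},\ket{\bar1}$ this is the vector $H\phi$.

Regard the matrix $2\sigma_t$ as a function $f$ on $\mathbb F_2^2$, with
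$$
f(00)=u:=1+t,\qquad f(11)=v:=1-t,\qquad f(01)=f(10)=t.
$$
Since $H\sigma_tH=\sigma_t$, linearity shows that the output is $HRH$, where
the entries of $R$ are
$$
R(l)=\sum_{g,h\in\mathbb F_2^2}f(g)f(g+l)\,f(g+h)\,f(h)f(h+l),
\qquad l\in\mathbb F_2^2 .
$$
Collecting the terms according to the value of $g+h$ gives
\begin{align*}
R(00)&=u(u^4+v^4+2t^4)+2v(u^2v^2+t^4)+4t^3(u^2+v^2)=4(D+N),\\
R(11)&=2(u+v)(u^2v^2+t^4)+8uvt^3=4(D-N),\\
R(01)=R(10)&=2t^2(u^2+v^2)(u+t)+4uvt^2(v+t)=4N,
\end{align*}
where $D=1+4t^3+2t^4$ and $N=2t^2(1+t+t^3)$. Hence $R=8D\sigma_{N/D}$. This is
nonzero and commutes with $H$, which proves the first formula in
\eqref{recurrence}. The second follows by expanding $N-tD$.
\end{proof}

The five factors in \eqref{wheatstone} are the edges of a Wheatstone bridge, the
self-dual network familiar from real-space renormalization \cite{RKS}. In the
language of codes, the protocol decodes the five-qubit planar code
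\cite{planar}. When entangling Clifford gates are allowed, small codes which
distill up to the stabilizer boundary are known \cite{HD}. What matters here is
that this code can be decoded without such gates, and that the pure state
$t=1/\sqrt2$ is an attracting fixed point. The simpler parity-check recurrence
of \cite{Reichardt09} stalls at $t\approx0.68$.

The region in the next theorem, and the use of parity checks to reach it, are
due to Reichardt \cite{Reichardt09}, who allows all Clifford operations.

\begin{theorem}\label{thm:a4}
Let $\sigma$ be a qubit whose Bloch vector satisfies
\begin{equation}
\max\Bigl\{|x|+\sqrt{y^2+z^2},\ |y|+\sqrt{z^2+x^2},\ |z|+\sqrt{x^2+y^2}\Bigr\}>1.
\label{region}
\end{equation}
Then $a_4\in\D(\{\sigma\})$. In particular, this holds if $\sigma$ has error
less than $\sin^2(\pi/8)$, or if $\sigma$ is pure and not a stabilizer state.
\end{theorem}

\begin{proof}
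Suppose first that $x+z>1$. Applying with probability $1/2$ the braid which
acts by $(x,y,z)\mapsto(z,-y,x)$, we obtain $\sigma_t$ with $t=(x+z)/2>1/2$.
By \eqref{recurrence} we have $t'>t$ for $1/2<t<1/\sqrt2$, and always
$t'\le1/\sqrt2$ because $\sigma_{t'}$ is a state. So the iterates of the bridge
protocol converge to a fixed point greater than $1/2$, which must be
$1/\sqrt2$. A braid takes $\sigma_{1/\sqrt2}$ to $a_4$.

In general, after a braid we may assume that $z+\sqrt{x^2+y^2}>1$. This says
that $|\sigma_{01}|>\sigma_{11}$. Injecting $\sigma$ at the pair $(1,2)$ of
another qubit multiplies the two density matrices entrywise, so for every
$k\ge1$ we can produce the state $\tau$ proportional to $(\sigma_{ij}^k)$.
There are infinitely many $k$ with $\cos(k\arg\sigma_{01})>1/2$, and for a
large one we have $\operatorname{Re}\tau_{01}>\tau_{11}$. This is the
inequality $x+z>1$ for $\tau$, so the first case applies.

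Finally, the error of $\sigma$ is $\frac12\bigl(1-(x+y)/\sqrt2\bigr)$, which is
less than $\sin^2(\pi/8)$ exactly when $x+y>1$. A pure qubit which is not a
stabilizer state has a coordinate $w$ with $0<|w|<1$, and then
$|w|+\sqrt{1-w^2}>1$. In both cases \eqref{region} holds.
\end{proof}

\section{Gaussian Filters and the Distillation of $a_8$}

We now show that $a_4$ gives access to all of fermionic linear optics, so that
the protocol of Luo and Bakalov can be run with topological operations. Let
$G_n\simeq\mathrm{Spin}(2n,\C)$ be the group generated by the operators
$\exp(\zeta c_pc_q)$ with $\zeta\in\C$. For the unitary part of the following
lemma compare \cite{Casas}.

\begin{lemma}\label{lem:filters}
Suppose that $a_4\in\D(\A)$. If $\rho\in\D(\A)$ is a state on $n\ge2$ modes and
$g\in G_n$, then $g\rho g^\dagger/\tr(g\rho g^\dagger)\in\D(\A)$.
\end{lemma}

\begin{proof}
Injecting $a_4$ at the pair $(1,2)$ of a qubit applies the gate
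$\operatorname{diag}(1,e^{i\pi/4})$. Together with the braids, this gate
generates a dense subgroup of $PU(2)$ \cite{Boykin}. Hence every pure qubit
lies in $\D(\A)$. Injecting the qubit proportional to
$e^{i\zeta}\ket{\bar0}+e^{-i\zeta}\ket{\bar1}$ at $(p,q)$ applies a multiple of
$e^{i\zeta}\Pi_0+e^{-i\zeta}\Pi_1=\exp(\zeta c_pc_q)$.
\end{proof}

We recall some facts about spinors \cite{Chevalley}. Identify $\F_n$ with
$\bigwedge\C^n$ by $\ket{m_1\dots m_n}=e_1^{m_1}\wedge\cdots\wedge e_n^{m_n}$.
The map induced on $\bigwedge\C^n$ by any element of $GL_n(\C)$ is a scalar
multiple of an element of $G_n$. An even vector on four modes has the form
$\psi=s+\omega+r\,e_1\wedge e_2\wedge e_3\wedge e_4$ with
$\omega\in\bigwedge^2\C^4$, and it is Gaussian if and only if
\begin{equation}
sr-\omega_{12}\omega_{34}+\omega_{13}\omega_{24}-\omega_{14}\omega_{23}=0.
\label{quadric}
\end{equation}
Consider the eight vectors $(\ket m\pm\ket{m'})/\sqrt2$, where $m$ and $m'$ are
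complementary strings of even weight. Multiplied by suitable phases, they form
an orthonormal basis $f_0=a_8,f_1,\dots,f_7$ in whose coordinates
\eqref{quadric} reads $\sum z_j^2=0$. By triality, $G_4$ acts in this basis as
the full group $SO(8,\C)$. The quadric forces $|z_0|^2\le\sum_{j\ge1}|z_j|^2$,
so
\begin{equation}
\langle a_8|\rho|a_8\rangle\le\tfrac12\tr\rho
\quad\hbox{for every convex-Gaussian $\rho$.}
\label{half}
\end{equation}

Part (1) of the next lemma is a special case of the criterion in \cite{OGK}.
Part (2), and the recurrence in the proof of Theorem~\ref{thm:a8}, are due to
Luo and Bakalov \cite{LB}. We include proofs for completeness, using for (2)
the normal form argument of \cite{VDD}.

\begin{lemma}\label{lem:normal}
Let $\rho$ be an even state on four modes.
\begin{enumerate}
\item If $\rho$ is diagonal in the basis $f_j$, with all eigenvalues at most
$1/2$, then it is convex-Gaussian.
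\item If $\rho$ is not convex-Gaussian, then
$\langle a_8|g\rho g^\dagger|a_8\rangle>\frac12\tr(g\rho g^\dagger)$ for some
$g\in G_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the eigenvalues $\lambda_j$ are the sides of a closed polygon, so
$\sum\lambda_j\xi_j^2=0$ for some complex numbers $\xi_j$ of modulus 1. The
vectors $\sum\pm\sqrt{\lambda_j}\,\xi_jf_j$ are then Gaussian, and $\rho$ is the
average of their projectors over all signs.

For (2), choose $\delta>0$ so small that $\rho_\delta=\rho+\delta I_+$ is not
a multiple of a convex-Gaussian state. Since
$\tr(g\rho_\delta g^\dagger)\ge\delta\tr(gg^\dagger)$, this function of $g$
attains a minimum on $SO(8,\C)$. Let $\tau=g\rho_\delta g^\dagger$ at the
minimum. Differentiating along $e^{i\theta A}g$ gives $\tr(A\tau)=0$ for every
real antisymmetric $A$, so $\tau$ is real symmetric. Multiplying $g$ by an
element of $SO(8,\mathbb R)$, we may assume that $\tau$ is diagonal with its
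largest eigenvalue at $f_0$. As $g$ permutes the Gaussian vectors, $\tau/\tr\tau$
is not convex-Gaussian, and (1) gives
$\langle a_8|\tau|a_8\rangle>\frac12\tr\tau$. But $gI_+g^\dagger$ is a sum of
multiples of Gaussian states, so it satisfies \eqref{half}. Subtracting
$\delta gI_+g^\dagger$ from $\tau$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:a8}
If $\D(\A)$ contains $a_4$ and a state on four modes which is not
convex-Gaussian, then it contains $a_8$.
\end{theorem}

\begin{proof}
We may assume that the given state is even. By Lemmas~\ref{lem:filters} and
\ref{lem:normal}, $\D(\A)$ contains an even state of error $\ve<1/2$, and we may
assume $\ve>0$. Random braids take any even state of error $\ve$ to
$\rho_8(\ve)$; this is the dephasing and whirling of \cite[Section IV]{Bravyi}.
Put $\mu=7(1-\ve)/\ve$, so that $\mu>7$.

Take two copies of $\rho_8(\ve)$ and apply the map induced by
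$$
e_j\mapsto(e_j+e_{j+4})/\sqrt2,\qquad e_{j+4}\mapsto(e_j-e_{j+4})/\sqrt2
\qquad(1\le j\le4).
$$
Contract the last four modes with $\ket0$, and then apply the map induced by
$e_j\mapsto2^{1/4}e_j$. Lemma~\ref{lem:filters} permits these steps. On product
vectors they act by
$$
(s,\omega,r)\otimes(s',\omega',r')\longmapsto(\hat s,\hat\omega,\hat r)=
\Bigl(ss',\ \frac{s\omega'+s'\omega}{\sqrt2},\
\frac{sr'+rs'+\omega\wedge\omega'}2\Bigr),
$$
where $\omega\wedge\omega'$ is read as a number. Up to a scalar, $\rho_8(\ve)$
is the second moment matrix of a random vector with
$$
\E|s|^2=\E|r|^2=\mu+1,\qquad\E\,s\bar r=\mu-1,\qquad\E|\omega_{ij}|^2=2,
$$
all other Hermitian second moments being zero. For two independent such vectors
we find
$$
\E|\hat s|^2=(\mu+1)^2,\quad\E|\hat r|^2=\mu^2+7,\quad
\E\,\hat s\bar{\hat r}=\mu^2-1,\quad\E|\hat\omega_{ij}|^2=2(\mu+1).
$$
The output therefore has weight $2\mu^2+\mu+3$ on $a_8$ and weight $13\mu+17$ on
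its orthogonal complement. After random braids it is again depolarized, with
parameter
$$
\mu'=\frac{7(2\mu^2+\mu+3)}{13\mu+17}=\mu+\frac{(\mu-3)(\mu-7)}{13\mu+17}.
$$
For $\mu>7$ the iterates increase and have no finite fixed point to approach.
So they tend to infinity, and the states tend to $a_8$.
\end{proof}

\section{Determining the Threshold}

Theorems~\ref{thm:a4} and \ref{thm:a8} say nothing about efficiency. They are
needed, however, only to reach a fixed accuracy.

\begin{lemma}\label{lem:universal}
If $\D(\A)$ contains $a_4$ and $a_8$, then $\A$ is universal.
\end{lemma}

\begin{proof}
Fix two protocols whose outputs have errors less than $0.1$ with respect to
$a_4$ and $a_8$. These outputs are even and satisfy \eqref{BravyiBound}.
Repeating either protocol until it accepts produces independent copies of its
output, at an expected cost per copy which does not depend on the circuit to be
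simulated. Supply these copies to Bravyi's scheme. The expected total cost is
$O(L\log^3L)$, and by Markov's inequality we may stop at a constant multiple of
it with a small probability of failure.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\rho_4$ and $\rho_8$ be even states of four and eight anyons, with errors
$\ve_4$ and $\ve_8$.
\begin{enumerate}
\item The pair $\{\rho_4,\rho_8\}$ is universal if
\begin{equation}
\ve_4<\sin^2(\pi/8)\quad\hbox{and}\quad\ve_8<1/2.\label{threshold}
\end{equation}
More generally, it is universal if $\rho_4$ satisfies \eqref{region} and
$\rho_8$ is not convex-Gaussian.
\item Suppose that $\rho_4$ and $\rho_8$ are depolarized, with $\ve_4\le1/2$ and
$\ve_8\le7/8$, and that \eqref{threshold} fails. Then one of $a_4$, $a_8$ lies
outside $\D(\{\rho_4,\rho_8\})$, and protocols using $\rho_4$ and $\rho_8$ can be
simulated classically in polynomial time.
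\end{enumerate}
\end{theorem}

\begin{proof}
If \eqref{threshold} holds, then $\rho_4$ satisfies \eqref{region} by the proof
of Theorem~\ref{thm:a4}, and $\rho_8$ is not convex-Gaussian by \eqref{half}.
Under these more general hypotheses, Theorem~\ref{thm:a4} gives
$a_4\in\D(\{\rho_4,\rho_8\})$, and then Theorem~\ref{thm:a8} gives
$a_8\in\D(\{\rho_4,\rho_8\})$. Lemma~\ref{lem:universal} proves (1).

For (2), suppose first that $\ve_4\ge\sin^2(\pi/8)$. The Bloch vector of
$\rho_4$ is $(t,t,0)$ with $0\le t\le1/2$, so $\rho_4$ is a stabilizer mixture.
So is $\rho_8$, being diagonal in the basis of stabilizer states $f_j$. Suppose
next that $\ve_8\ge1/2$. Then $\rho_8$ is convex-Gaussian by
Lemma~\ref{lem:normal}, and so is $\rho_4$, as it has only two modes. In both
cases the claims follow from Section~\ref{sec:free}.
\end{proof}

\section{Pure Ancillas and Contraction Maps}

In this section we allow ancillas on any number of anyons. Contractions send
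stabilizer states to multiples of stabilizer states, and Gaussian states to
multiples of Gaussian states. We will see that this finite set of maps also
detects the failure of either property, all the way down to four and eight
anyons respectively.

Detection by finitely many cone preserving maps to the smallest nontrivial case
was proved for Grassmann cones by Kasman, Pedings, Reiszl and Shiota
\cite{KPRS}; see \cite{ST} for isotropic Grassmannians. For stabilizer states,
Reichardt \cite{Reichardt05} obtained a reduction to one qubit using arbitrary
Pauli measurements. The first lemma shows that the bilinear ones are enough.

\begin{lemma}\label{lem:stab}
Let $\psi$ be a pure state on $n\ge3$ modes. If every nonzero contraction of
$\psi$ is a multiple of a stabilizer state, then $\psi$ is a stabilizer state.
\end{lemma}

\begin{proof}
Write $E(S)=\langle\psi|\gamma_S|\psi\rangle$, which vanishes for $|S|$ odd. If
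$P$ is a pair and $S$ is an even set disjoint from $P$, then $\gamma_P$ and
$\gamma_S$ commute. By hypothesis, the expectation of $\gamma_S$ conditioned on
either possible outcome of $\gamma_P$ is $0$ or $\pm1$.

We first show that $E(P)\in\{0,\pm1\}$ for every pair $P$. Suppose that
$0<|E(P)|<1$, and let $R$ be a pair disjoint from $P$. Consider the joint
distribution of $\gamma_P$ and $\gamma_R$ on the four corners of the square
$\{\pm1\}^2$. By the hypothesis for $P$ and for $R$, two adjacent corners in the
support have equal probability. The marginal of $\gamma_P$ is neither uniform
nor deterministic, so the support is either a diagonal or a set of three equally
likely corners. In both cases the less likely outcome of $\gamma_P$ determines
$\gamma_R$. The corresponding contraction of $\psi$ is therefore an eigenvector
of $\gamma_R$ for every pair $R$ disjoint from $P$. Since $n\ge3$, two of these
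operators anticommute, which is a contradiction.

If $E(P)=\pm1$ for some $P$, then up to a braid $\psi$ is the product of one of
its contractions with a basis vector of one mode, so it is a stabilizer state.
Otherwise $E(P)=0$ for all pairs $P$. The conditional expectations above are
then the numbers $E(S)\pm E(S\cup P)$, so these are integers. Starting from
$|E(\emptyset)|=1$, induction on $|S|$ shows that every $E(S)$ is an integer,
and hence is $0$ or $\pm1$.
\end{proof}

The second lemma is essentially contained in the work of Hebenstreit, Jozsa,
Kraus, Strelchuk and Yoganathan \cite{HJKSY}, from which we take the rank
argument.

\begin{lemma}\label{lem:gauss}
Let $\psi$ be a pure state on $n\ge5$ modes. If every nonzero contraction of
$\psi$ is a multiple of a Gaussian state, then $\psi$ is Gaussian.
\end{lemma}

\begin{proof}
The operators $M_p=c_p\otimes c_p$ on $\F_n\otimes\F_n$ are commuting
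involutions. By \eqref{Lambda} we must show that $v=\sum_rM_r(\psi\otimes\psi)$
vanishes. Fix $p\ne q$ and let $\Pi_0$, $\Pi_1$ be the eigenprojectors of
$F_{pq}$. The hypothesis says that $\sum_{r\ne p,q}M_r$ annihilates
$\Pi_j\psi\otimes\Pi_j\psi$ for $j=0,1$. We have
$$
\Pi_0\otimes\Pi_0+\Pi_1\otimes\Pi_1=\tfrac12(1-M_pM_q),\qquad
(M_p+M_q)(1-M_pM_q)=0.
$$
Adding the two equations therefore gives $(1-M_pM_q)v=0$, that is,
$(F_{pq}\otimes F_{pq})v=-v$.

It follows that the support of $v$ in the first tensor factor is invariant under
all the $F_{pq}$. These act irreducibly on the even and odd subspaces, so the
support is zero or has dimension at least $2^{n-1}$. It is also contained in the
span of the $2n$ vectors $c_r\psi$. Since $2n<2^{n-1}$, we conclude that $v=0$.
\end{proof}

\begin{theorem}\label{thm:pure}
Let $\A$ be a set of pure states on any numbers of anyons.
\begin{enumerate}
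\item $a_4\in\D(\A)$ if and only if some member of $\A$ is not a stabilizer
state.
\item $a_8\in\D(\A)$ if and only if some member of $\A$ is not Gaussian.
\end{enumerate}
Consequently $\A$ is universal unless its members are all stabilizer states or
all Gaussian.
\end{theorem}

\begin{proof}
Both conditions are necessary by Section~\ref{sec:free}. If a member of $\A$ is
not a stabilizer state, then repeated use of Lemma~\ref{lem:stab} contracts it to
a pure state on two modes which is not a stabilizer state. We may assume that
this state is even, and Theorem~\ref{thm:a4} gives (1).

If a member of $\A$ is not Gaussian, then it has at least four modes, and
Lemma~\ref{lem:gauss} contracts it to a non-Gaussian pure state $\phi$ on four
modes. Again we may assume that $\phi$ is even. Being pure, $\phi$ is not
convex-Gaussian. If it is not a stabilizer state, then $a_4\in\D(\A)$ by (1),
and Theorem~\ref{thm:a8} gives $a_8\in\D(\A)$.

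The remaining possibility is that $\phi$ is a stabilizer state. The sets $S$
with $\gamma_S\phi=\pm\phi$ then form a self-dual binary code of length 8. This
code has no word of weight 2, since otherwise $\phi$ would be, up to a braid, a
product of states on one and three modes, and so Gaussian. Hence it is
equivalent to the extended Hamming code, as is the code of $a_8$. After a braid,
$\phi$ and $a_8$ are joint eigenvectors of the same operators $\gamma_S$, so
$a_8$ is proportional to $\gamma_T\phi$ for some $T$. Both states are even, so
$|T|$ is even and $\gamma_T$ is, up to a phase, a product of braids $B_{pq}^2$.
This proves (2). The last assertion follows from Lemma~\ref{lem:universal}.
\end{proof}

Condition \eqref{region} and the failure of convex-Gaussianity are open
conditions. The same contractions therefore show that, when universality holds
in Theorem~\ref{thm:pure}, it survives sufficiently small noise which preserves
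the parity of each ancilla.

The theorem also applies to gates. Call a parity preserving unitary $U$
\textit{Clifford} if conjugation by $U$ permutes the operators $\pm\gamma_S$,
and \textit{Gaussian} if it preserves the span of the $c_p$.

\begin{corollary}
A set of parity preserving gates can prepare, together with the topological
operations, a universal set of ancillas, unless its members are all Clifford or
all Gaussian.
\end{corollary}

\begin{proof}
Let $U$ act on the first $2n$ of $4n$ anyons. By braiding, prepare a joint
eigenvector $\phi$ of the operators $F_{p,p+2n}$, $p\le2n$. Write
$U^\dagger\gamma_SU=\sum_Tu_{ST}\gamma_T$, so that the $u_{ST}$ are real and
$\sum_Tu_{ST}^2=1$. The expectation of $\gamma_S\gamma_{T+2n}$ in the state
$U\phi$ has modulus $|u_{ST}|$. Thus if $U\phi$ is a stabilizer state, $U$ is
Clifford. If $U\phi$ is Gaussian, its covariance matrix is orthogonal, so
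$\sum_{q\ne p}\langle F_{pq}\rangle^2=1$ for each $p\le2n$. The terms with
$q\le2n$ vanish because $F_{pq}$ is traceless. Hence
$\sum_qu_{\{p\}\{q\}}^2=1$, and $U$ is Gaussian. Now apply
Theorem~\ref{thm:pure} to the states $U\phi$.
\end{proof}

\section{Concluding Remarks}

For depolarized ancillas, computation with Ising anyons passes directly from
classical simulability to universality at the boundary of the rectangle
\eqref{threshold}. We end with three comments on the scope of this result.

1.~We have assumed, as in \cite{Bravyi}, that the topological operations are
perfect and that the ancillas obey the superselection rule. The second
assumption matters: a source of full rank on the whole space $\F_4$ cannot be
distilled to $a_8$ even by fermionic linear optics \cite[Theorem 2]{LB}.

2.~The bridge protocol reduces small errors only by a constant factor, about
$0.72$ per round, and we have made no attempt to increase its acceptance
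probability. This does not affect the overhead $O(L\log^3L)$, but the implied
constant is large and depends on the distance from the threshold.

3.~For $0.4005<\ve_8<1/2$ our distillation of $a_8$ consumes noisy copies of
$a_4$. We do not know whether $\rho_8(\ve_8)$ can be distilled from itself by
topological operations in this range. The answer does not affect universality,
since $\rho_8(\ve_8)$ is a stabilizer mixture. Nor do we know whether
\eqref{region} is necessary in Theorem~\ref{thm:a4}, although it is necessary on
the three coordinate planes, where it describes the complement of the
stabilizer mixtures.

\begin{thebibliography}{99}

\bibitem{Boykin} P.~O. Boykin, T.~Mor, M.~Pulver, V.~Roychowdhury and F.~Vatan,
\textit{A new universal and fault-tolerant quantum basis},
Inform. Process. Lett. \textbf{75} (2000), 101--107.

\bibitem{Lagrangian} S.~Bravyi,
\textit{Lagrangian representation for fermionic linear optics},
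Quantum Inf. Comput. \textbf{5} (2005), 216--238.

\bibitem{Bravyi} S.~Bravyi,
\textit{Universal quantum computation with the $\nu=5/2$ fractional quantum Hall
state}, Phys. Rev. A \textbf{73} (2006), 042313.

\bibitem{planar} S.~Bravyi and A.~Kitaev,
\textit{Quantum codes on a lattice with boundary}, arXiv:quant-ph/9811052.

\bibitem{BK} S.~Bravyi and A.~Kitaev,
\textit{Universal quantum computation with ideal Clifford gates and noisy
ancillas}, Phys. Rev. A \textbf{71} (2005), 022316.

\bibitem{Casas} B.~Casas, P.~Braccia, \'E.~Gouzien, M.~Cerezo and
D.~Garc\'\i a-Mart\'\i n,
\textit{Matchgate synthesis via Clifford matchgates and $T$ gates},
arXiv:2602.05425.

\bibitem{Chevalley} C.~Chevalley,
\textit{The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{CFS} P.~\'Cwikli\'nski, \L.~Fojcik and M.~Studzi\'nski,
\textit{Reducing the cost of ancilla purification for Majorana quantum
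computation}, arXiv:2610.37991.

\bibitem{Gottesman} D.~Gottesman,
\textit{The Heisenberg representation of quantum computers},
arXiv:quant-ph/9807006.

\bibitem{HJKSY} M.~Hebenstreit, R.~Jozsa, B.~Kraus, S.~Strelchuk and
M.~Yoganathan,
\textit{All pure fermionic non-Gaussian states are magic states for matchgate
computations}, Phys. Rev. Lett. \textbf{123} (2019), 080503.

\bibitem{HD} M.~Howard and H.~Dawkins,
\textit{Small codes for magic state distillation}, arXiv:1512.04765.

\bibitem{KPRS} A.~Kasman, K.~Pedings, A.~Reiszl and T.~Shiota,
\textit{Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving
maps}, Proc. Amer. Math. Soc. \textbf{136} (2008), 77--87.

\bibitem{LB} D.~Luo and B.~N. Bakalov,
\textit{Noise support controls fermionic magic distillation}, arXiv:2611.40908.

\bibitem{deMelo} F.~de Melo, P.~\'Cwikli\'nski and B.~M. Terhal,
\textit{The power of noisy fermionic quantum computation},
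New J. Phys. \textbf{15} (2013), 013015.

\bibitem{OGK} M.~Oszmaniec, J.~Gutt and M.~Ku\'s,
\textit{Classical simulation of fermionic linear optics augmented with noisy
ancillas}, Phys. Rev. A \textbf{90} (2014), 020302(R).

\bibitem{Reichardt05} B.~W. Reichardt,
\textit{Quantum universality from magic states distillation applied to CSS
codes}, Quantum Inf. Process. \textbf{4} (2005), 251--264.

\bibitem{Reichardt09} B.~W. Reichardt,
\textit{Quantum universality by state distillation},
Quantum Inf. Comput. \textbf{9} (2009), 1030--1052.

\bibitem{RKS} P.~J. Reynolds, W.~Klein and H.~E. Stanley,
\textit{A real-space renormalization group for site and bond percolation},
J. Phys. C \textbf{10} (1977), L167--L172.

\bibitem{ST} T.~Seynnaeve and N.~Tairi,
\textit{Universal equations for maximal isotropic Grassmannians},
arXiv:2111.13170.

\bibitem{TD} B.~M. Terhal and D.~P. DiVincenzo,
\textit{Classical simulation of noninteracting-fermion quantum circuits},
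Phys. Rev. A \textbf{65} (2002), 032325.

\bibitem{VDD} F.~Verstraete, J.~Dehaene and B.~De Moor,
\textit{Normal forms and entanglement measures for multipartite quantum states},
Phys. Rev. A \textbf{68} (2003), 012103.

\end{thebibliography}

\end{document}
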